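\documentclass{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}
\newtheorem{example}[definition]{Example}
\theoremstyle{plain}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}

\newcommand{\rr}{\mathbf R}
\newcommand{\cc}{\mathbf C}
\newcommand{\zz}{\mathbf Z}
\newcommand{\ee}{\mathbb E}
\newcommand{\pp}{\mathbb P}
\newcommand{\e}{\mathrm e}
\newcommand{\ii}{\mathrm i}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\one}{\mathbf 1}
\newcommand{\cO}{\mathcal O}
\newcommand{\cH}{\mathcal H}
\newcommand{\h}{\mathfrak h}
\newcommand{\jb}[1]{\langle #1\rangle}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\Ran}{Ran}

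\title{A necessary and sufficient ultraviolet condition for the control of heat fluctuations in the two-time measurement framework}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the two-time measurement heat variation $\Delta Q$ of a quantum dynamical system under a bounded perturbation. For every submultiplicative weight $u$, we give a condition on the perturbation that is necessary and sufficient for the expectation of $\Delta Q^2u(\Delta Q)^2$ to be bounded uniformly in time and in the initial energy window. It is strictly weaker than the sufficient conditions of Benoist, Panati and Raqu\'epas. It covers moments of every real order $p\geq2$ and gains a factor $\Delta Q^2$ in the exponential case. We also prove a converse for a single invariant state that requires no assumption on the model.

For interacting fermionic impurities and for a spin bath, the two results combine into an equivalence for the given initial state. For impurities with power-law form factors, we compute the leading asymptotics of the upper tail of $\Delta Q$ at every non-zero time and any coupling strength.
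\end{abstract}

\section{Introduction}

When a bounded interaction $V$ is added to the Hamiltonian $H_0$ of an isolated classical system, the unperturbed energy never changes by more than $2\sup|V|$. Quantum systems behave differently. In the two-time measurement framework of Kurchan~\cite{Kur} and Tasaki~\cite{Tas}, the heat variation $\Delta Q$ is the difference between the outcomes of two measurements of $H_0$, separated by an evolution of duration $t$ under $H_0+V$. Its law $\pp_t$ has a bounded second moment, but may have no fourth. This paper identifies the property of $V$ that governs the tails of $\pp_t$.

\medskip
Exponential bounds were first obtained in~\cite{BJPPP}. The closest earlier work is that of Benoist, Panati and Raqu\'epas~\cite{BPR}. Let $\delta$ generate the unperturbed dynamics and let $\ee_t$ be the expectation under $\pp_t$. For any $C^*$-dynamical system with a faithful invariant state, they proved
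\begin{align}
V\in\Dom\delta^n&\implies\sup_{t\in\rr}\ee_t[\Delta Q^{2n+2}]<\infty,\label{eq:old1}\\
V\in\Dom\e^{\ii\frac\gamma2\delta}\cap\Dom\e^{-\ii\frac\gamma2\delta}&\implies\sup_{t\in\rr}\ee_t[\e^{\gamma|\Delta Q|}]<\infty.\label{eq:old2}
\end{align}
They obtained converses in three quasi-free models, by computations in Fock space. For the one model among these with bounded $V$, the converse concerns even moments only. Hypotheses of the type~\eqref{eq:old2} were extended to several reservoirs in~\cite{BPP}, and subsequent work on two-time measurements is reviewed in~\cite{BBJPP}. To our knowledge, \eqref{eq:old1} and~\eqref{eq:old2} have remained the best general criteria, and no general converse was known.

\medskip
Let $L$ be the Liouvillean and let $\Pi_k$ be its spectral projection on the window $[k,k+1)$. Let $u$ be a submultiplicative weight, for example $(1+|x|)^s\exp(\frac\gamma2|x|^\theta)$ with $s,\gamma\geq0$ and $0<\theta\leq1$. Our main result, Theorem~\ref{thm:main}, contains the equivalence
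\begin{equation}\label{eq:new1}
\sup_{k\in\zz}\|u(L-k)V\Pi_k\|<\infty\iff\sup_{t\in\rr}\ \sup_{k,\psi}\ \ee_t^{k,\psi}[\Delta Q^2u(\Delta Q)^2]<\infty.
\end{equation}
Here $\ee_t^{k,\psi}$ refers to the heat variation starting from a unit vector $\psi\in\Ran\Pi_k$. The vector $\Omega$ representing the invariant state is one such vector, so the right-hand side bounds $\ee_t$ in particular. The hypotheses of~\eqref{eq:old1} and~\eqref{eq:old2} imply the left-hand side for the corresponding weights, and they are strictly stronger. That side is a precise version of the golden rule heuristic in the introduction of~\cite{BPR}: it limits the rate of transitions between distant energies.

For the invariant state alone, and still for arbitrary bounded $V$, we prove that
\begin{equation}\label{eq:new2}
\sup_{t\in\rr}\ee_t[|\Delta Q|^{2s+2}]<\infty\implies V\Omega\in\Dom|L|^s
\end{equation}
for every real $s\geq0$. For other weights we obtain this implication up to an arbitrarily small power of $L$.

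\medskip
In concrete models the two conditions meet. For an impurity with arbitrary internal interactions, coupled to Fermi reservoirs through form factors $f_j$, we get for every weight
\begin{equation}\label{eq:new3}
\sum_j\int_{\rr_+}u(e)^2|f_j(e)|^2\dd e<\infty\iff\sup_{t\in\rr}\ee_t[\Delta Q^2u(\Delta Q)^2]<\infty.
\end{equation}
If $|f_j(e)|^2\sim c_j\,e^{-1-\alpha}$, we also compute the limit of $R^{\alpha+2}\,\pp_t(\Delta Q>R)$ as $R\to\infty$, for each $t\neq0$.

Two features of~\eqref{eq:new1} cannot be removed. The condition on $V\Omega$ in~\eqref{eq:new2} is not sufficient in general, so initial vectors other than $\Omega$ have to be tested. Also, without the factor $\Delta Q^2$, the finiteness of an exponential moment can depend on the coupling constant. We treat bounded perturbations only, so the bosonic models of~\cite{BPR} are outside our scope.

\medskip
Instead of expanding in commutators or in a Dyson series, we compare the spectral decompositions of $L$ and $L+V$ window by window. Several ideas come from elsewhere. Weighted Schur tests, and the use of a commutator identity to pass decay to an inverse, belong to the theory of matrices with off-diagonal decay~\cite{Jaf,GK}. Truncating the weight in order to absorb error terms is Agmon's device~\cite{Agm}. Exponential bounds between spectral subspaces of spin Hamiltonians appear in~\cite{AKL}.

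\paragraph{Structure.} Section~\ref{sec:general} states and proves the general results, including~\eqref{eq:new1} and~\eqref{eq:new2}. Section~\ref{sec:models} presents the models, and Section~\ref{sec:modelproofs} gives the corresponding proofs. Appendix~\ref{app} contains two counterexamples.

\section{Sharp control of the tails for bounded perturbations}\label{sec:general}

\subsection{Setup}

Let $\cO$ be a unital $C^*$-algebra, $\tau^t=\e^{t\delta}$ a strongly continuous group of $*$-automorphisms, and $\omega$ a $\tau$-invariant state with GNS representation $(\cH,\pi,\Omega)$. We omit $\pi$ from the notation. The Liouvillean $L$ is the self-adjoint operator with $L\Omega=0$ and $\tau^t(A)=\e^{\ii tL}A\e^{-\ii tL}$. For a self-adjoint $V\in\cO$, set
\[
K:=L+V,\qquad U_t:=\e^{-\ii tK},\qquad \Pi_k:=\one_{[k,k+1)}(L)\quad(k\in\zz).
\]
The perturbed dynamics is $\tau_V^t(A)=U_t^*AU_t$.

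\begin{definition}
For $k\in\zz$ and a unit vector $\psi\in\Ran\Pi_k$, the law $\pp_t^{k,\psi}$ of the \emph{heat variation} $\Delta Q$ is the spectral measure of $L-k$ for the vector $U_t\psi$. We write $\pp_t:=\pp_t^{0,\Omega}$, and denote the expectations by $\ee_t^{k,\psi}$ and $\ee_t$.
\end{definition}

Since $U_t^*LU_t=L+V-\tau_V^t(V)$, the measure $\pp_t$ is the one defined in~\cite[\S3.1]{BPR}. The proofs in this section use only that $L$ is self-adjoint, that $V$ is bounded and self-adjoint and, where $\Omega$ appears, that $L\Omega=0$. They therefore apply to $W^*$-dynamical systems as well. One may also take $L=H_0$. In that case $\pp_t^{k,\psi}$ is the law of the heat, given that a first measurement of resolution $1$ returned $k$ and left the system in the state $\psi$.

\begin{definition}
A \emph{weight} is a continuous even function $u:\rr\to[1,\infty)$, non-decreasing on $\rr_+$, such that $u(x+y)\leq u(x)u(y)$. With $\jb x:=1+|x|$, we set
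\[
u_a(x):=\jb x^a\,u(x)\qquad(a\in\rr).
\]
A continuous function $m>0$ is \emph{$u$-moderate} if $m(x+y)\leq m(x)u(y)$ for all $x,y$.
\end{definition}

Translates and reciprocals of $u$-moderate functions are $u$-moderate. For $a\geq0$, $u_a$ is a weight and $u_{-a}$ is $u_a$-moderate. We put $\|m(A)\phi\|=\infty$ when $\phi\notin\Dom m(A)$. For $X$ bounded and $A$ self-adjoint, let
\[
[X]_m^A:=\sup_{k\in\zz}\|m(A-k)X\Pi_k\|\in[0,\infty],\qquad[X]_m:=[X]_m^L.
\]
The quantity to be controlled is
\[
M_t(u):=\sup_{k,\psi}\ee_t^{k,\psi}\big[\jb{\Delta Q}^2u(\Delta Q)^2\big]=[U_t]_{u_1}^2.
\]
Replacing $\jb{\Delta Q}^2$ by $\Delta Q^2$ affects neither its finiteness nor its boundedness in $t$.

\subsection{Results}

\begin{theorem}\label{thm:main}
For any weight $u$ and any bounded self-adjoint $V$, the following are equivalent:
\begin{enumerate}[label=(\roman*)]
\item $\sup_{t\in\rr}M_t(u)<\infty$;
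\item $M_t(u)<\infty$ for all $t$ in a set of positive Lebesgue measure;
\item $[V]_u<\infty$.
\end{enumerate}
Given upper bounds on $u(1)$ and $\|V\|$, an upper bound on either of the quantities in (i) and (iii) yields one on the other, with no further dependence on $u$, $L$ or $V$.
\end{theorem}

\begin{remark}
Under the hypotheses of~\eqref{eq:old1} and~\eqref{eq:old2} respectively,
\begin{align*}
(L-k)^nV\Pi_k&=\sum_{j=0}^n\binom nj(-\ii\delta)^j(V)\,(L-k)^{n-j}\Pi_k,\\
\e^{\pm\frac\gamma2(L-k)}V\Pi_k&=\tau^{\mp\ii\gamma/2}(V)\,\e^{\pm\frac\gamma2(L-k)}\Pi_k.
\end{align*}
Hence (iii) holds with $u(x)=\jb x^n$ and $u(x)=\e^{\gamma|x|/2}$ respectively. This recovers~\eqref{eq:old1}, and improves the conclusion of~\eqref{eq:old2} to $\sup_t\ee_t[\Delta Q^2\e^{\gamma|\Delta Q|}]<\infty$. Section~\ref{sec:spin} shows that (iii) is strictly weaker than both hypotheses.
\end{remark}

The uniformity of the constants gives a criterion for the tails themselves.

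\begin{corollary}\label{cor:tails}
For $\alpha>0$, as $R\to\infty$,
\[
\sup_k\|\one_{\{|L-k|>R\}}V\Pi_k\|^2=O(R^{-\alpha})\iff\sup_{t,k,\psi}\pp_t^{k,\psi}(|\Delta Q|>R)=O(R^{-\alpha-2}).
\]
\end{corollary}

The second theorem assumes a bound for the invariant state only.

\begin{theorem}\label{thm:converse}
Let $u$ be a weight such that $\sup_{t\in\rr}\ee_t[\Delta Q^2u(\Delta Q)^2]<\infty$. Then:
\begin{enumerate}[label=(\alph*)]
\item $V\Omega\in\Dom u_{-\epsilon}(L)$ for every $\epsilon>0$;
\item if $u=\jb\cdot^s$ with $s\geq0$, then $V\Omega\in\Dom u(L)$;
\item if $[V]_{u_{-1/8}}<\infty$, then $V\Omega\in\Dom u(L)$.
\end{enumerate}
\end{theorem}

In particular, a bounded moment of order $2n+2$ forces the unperturbed correlation function $t\mapsto\omega(V\tau^t(V))$ to be of class $C^{2n}$.

\begin{definition}
The state $\omega$ \emph{detects} $V$ if $V\Omega\in\Dom m(L)$ implies $[V]_m<\infty$, for every even function $m$ that is moderate with respect to some weight.
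\end{definition}

This property involves only the unperturbed dynamics.

\begin{corollary}\label{cor:state}
Suppose that $\omega$ detects $V$. Then, for every weight $u$,
\[
\sup_{t\in\rr}\ee_t[\Delta Q^2u(\Delta Q)^2]<\infty\iff V\Omega\in\Dom u(L).
\]
For $u=\jb\cdot^s$, both are equivalent to $\int_{t_1}^{t_2}\ee_t[|\Delta Q|^{2s+2}]\dd t<\infty$ for some $t_1<t_2$.
\end{corollary}

\subsection{Proofs}

When a constant is said to depend on some quantities, it depends only on upper bounds for them. Every weight satisfies $u(x)\leq u(1)^{1+|x|}$. Hence, for $0\leq a<b\leq1$ and $\eta>0$,
\begin{equation}\label{eq:absorb}
u_a\leq\eta\,u_b+C_\eta,
\end{equation}
where $C_\eta$ involves the weight only through $u(1)$. For $A$ self-adjoint and $\phi\in\Dom A$, we also have
\begin{equation}\label{eq:step}
\|u_{a+1}(A)\phi\|\leq\|u_a(A)\phi\|+\|u_a(A)A\phi\|.
\end{equation}

For $\Lambda\geq1$, the function $\min(u,\Lambda)$ is again a weight. It inherits every upper bound that we assume for $u$. By monotone convergence, it suffices to prove our estimates for these truncations, with constants independent of $\Lambda$. This is what ``we may assume $u$ bounded'' means below. Since $\Dom K=\Dom L$ and
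\[
\|(K-k)\Pi_k\|\leq1+\|V\|,\qquad\|(L-k)U_t\Pi_k\|\leq1+2\|V\|,
\]
the quantities $[V]_u$, $[\one]^K_{u_1}$ and $[U_t]_{u_1}$ are finite when $u$ is bounded.

We start with a Schur test. The only relevant property of the exponent $5/8$ in it is that it exceeds $1/2$.

\begin{lemma}\label{lem:schur}
Let $u$ be a weight, $m$ a $u$-moderate function, $A$ self-adjoint and $X$ bounded. There is a constant $C$, depending only on $u(1)$, such that for all $\phi\in\cH$ and $k\in\zz$,
\begin{align}
\|u(L-k)X\phi\|&\leq C\,[X]_u\,\|u_{5/8}(L-k)\phi\|,\label{eq:S1}\\
\|m(A)X\phi\|&\leq C\,[X]^A_{u_{5/8}}\|m(L)\phi\|,\label{eq:S2}\\
\|m(L)X^*\phi\|&\leq C\,[X]^A_{u_{5/8}}\|m(A)\phi\|.\label{eq:S3}
\end{align}
\end{lemma}

\begin{proof}
On an interval of length $1$, each of $m$, $u$ and $u_{5/8}$ varies by a factor at most $2u(1)$. Let $c:=\sum_{j\in\zz}\jb j^{-5/4}$. Since $u(x-k)\leq u(j-k)u(x-j)$,
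\[
\|u(L-k)X\phi\|\leq[X]_u\sum_ju(j-k)\|\Pi_j\phi\|\leq[X]_u\Big(c\sum_ju_{5/8}(j-k)^2\|\Pi_j\phi\|^2\Big)^{1/2}.
\]
This proves~\eqref{eq:S1}. Let $\Pi_i':=\one_{[i,i+1)}(A)$. From $m(i)\leq m(j)u(i-j)$ and the Cauchy--Schwarz inequality,
\[
m(i)^2\|\Pi_i'X\phi\|^2\leq c\sum_jm(j)^2\,u_{5/8}(i-j)^2\,\|\Pi_i'X\Pi_j\phi\|^2.
\]
Summing over $i$ gives $\|m(A)X\phi\|^2\leq C\sum_jm(j)^2\|u_{5/8}(A-j)X\Pi_j\phi\|^2$, whence~\eqref{eq:S2}. Finally, if $\chi$ has bounded spectral support for $L$, then
\[
|\jb{m(L)\chi,X^*\phi}|\leq\|m(A)^{-1}Xm(L)\chi\|\,\|m(A)\phi\|.
\]
Applying~\eqref{eq:S2} to $1/m$ and taking the supremum over such unit vectors $\chi$ gives~\eqref{eq:S3}.
\end{proof}

The next lemma is the source of the uniformity in time. It needs slightly less than $[V]_u<\infty$, and this margin will be used in the converse results.

\begin{lemma}\label{lem:domains}
Suppose that $[V]_{u_{-1/8}}<\infty$. There is a constant $C$, depending only on this quantity and on $u(1)$, such that for all $u$-moderate $m$, all $\phi\in\cH$ and all $t\in\rr$,
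\[
C^{-1}\|m(L)\phi\|\leq\|m(K)\phi\|\leq C\|m(L)\phi\|,\qquad\|m(L)U_t\phi\|\leq C^2\|m(L)\phi\|.
\]
\end{lemma}

\begin{proof}
It suffices to bound $b:=[\one]^K_{u_{7/8}}$. Indeed, \eqref{eq:S2} and~\eqref{eq:S3} with $A=K$ and $X=\one$ then give the first statement. The second follows because $U_t$ commutes with $m(K)$.

To bound $b$, we may assume $u$ bounded, so that $b<\infty$. Let $\psi\in\Ran\Pi_k$ be a unit vector, and let $\phi:=(K-k)\psi=(L-k)\psi+V\psi$. Then
\[
\|u_{-1/8}(L-k)\phi\|\leq u(1)+[V]_{u_{-1/8}}.
\]
The function $u_{-1/8}(\cdot-k)$ is $u_{1/8}$-moderate. Thus~\eqref{eq:S2}, applied with the weight $u_{1/8}$, gives $\|u_{-1/8}(K-k)\phi\|\leq C[\one]^K_{u_{3/4}}$. By~\eqref{eq:step} and~\eqref{eq:absorb},
\[
b\leq(1+C)[\one]^K_{u_{3/4}}\leq(1+C)(\eta b+C_\eta).
\]
It remains to choose $\eta$ with $(1+C)\eta=\frac12$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
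Clearly (i) implies (ii).

\medskip\noindent
(iii)$\implies$(i). We may assume $u$ bounded. For a unit vector $\psi\in\Ran\Pi_k$,
\[
(L-k)U_t\psi=U_t(K-k)\psi-VU_t\psi,\qquad\|u(L-k)(K-k)\psi\|\leq u(1)+[V]_u.
\]
By Lemma~\ref{lem:domains} with $m=u(\cdot-k)$, both $\|u(L-k)U_t\psi\|$ and $\|u(L-k)U_t(K-k)\psi\|$ are bounded by a constant depending only on $u(1)$ and $[V]_u$. Hence~\eqref{eq:step} and~\eqref{eq:S1} give
\[
[U_t]_{u_1}\leq C+C[V]_u[U_t]_{u_{5/8}}.
\]
By~\eqref{eq:absorb}, the right-hand side is at most $C'+\frac12[U_t]_{u_1}$. So $[U_t]_{u_1}\leq2C'$ for all $t$, with $C'$ depending only on $u(1)$ and $[V]_u$.

\medskip\noindent
(ii)$\implies$(iii). We proceed through two claims.

\begin{description}
\item[Claim A] There are $r_0>0$ and $N<\infty$ such that $[U_r]_{u_1}\leq N$ for $|r|\leq r_0$.
\end{description}

The function $t\mapsto[U_t]_{u_1}$ is lower semicontinuous, being a supremum of continuous functions. By (ii), for some $N_0<\infty$ the closed set $S:=\{t:[U_t]_{u_1}\leq N_0\}$ has positive measure. By Steinhaus's theorem, the difference set $S-S$ contains a neighborhood of $0$. It therefore suffices to bound $[U_r]_{u_1}$ for $r=t-t'$ with $t,t'\in S$. Having fixed $S$, we may assume $u$ bounded.

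Let $D_t:=U_tV-VU_t$. On $\Dom L$,
\begin{equation}\label{eq:comm}
(L-k)U_t=U_t(L-k)+D_t.
\end{equation}
Together with~\eqref{eq:step}, this gives, at all times,
\[
[D_t]_u\leq2[U_t]_{u_1},\qquad[U_r]_{u_1}\leq2[U_r]_u+[D_r]_u.
\]
From $U_t=U_{t'}U_r$ we get $D_r=U_{t'}^*(D_t-D_{t'}U_r)$. Apply~\eqref{eq:S3} with $A=L$, $X=U_{t'}$ and $m=u(\cdot-k)$, and then~\eqref{eq:S1} with $X=D_{t'}$. This yields
\[
[D_r]_u\leq CN_0^2\big(1+[U_r]_{u_{5/8}}\big).
\]
Thus $[U_r]_{u_1}\leq C'(1+[U_r]_{u_{5/8}})$, with $C'$ depending only on $N_0$ and $u(1)$. Claim~A follows from~\eqref{eq:absorb}.

\begin{description}
\item[Claim B] $[V]_u$ is bounded in terms of $N$, $r_0^{-1}$, $u(1)$ and $\|V\|$.
\end{description}

We may assume $u$ bounded. For a unit vector $\psi\in\Ran\Pi_k$ and $0<r\leq r_0$, set
\[
\phi:=\frac1r\int_0^r\e^{\ii tk}U_t\psi\dd t,\qquad\text{so that}\qquad(K-k)\phi=\frac\ii r\big(\e^{\ii rk}U_r\psi-\psi\big).
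\]
By Claim~A, $\|u_1(L-k)\phi\|\leq N$ and $\|u(L-k)(K-k)\phi\|\leq2N/r$. Since $V\phi=(K-k)\phi-(L-k)\phi$,
\[
\|u(L-k)V\phi\|\leq(1+2/r)N.
\]
Moreover $\|u_1(L-k)(\psi-\phi)\|\leq2N$ and $\|\psi-\phi\|\leq r\|(K-k)\psi\|\leq r(1+\|V\|)$. By~\eqref{eq:S1} and~\eqref{eq:absorb},
\[
\|u(L-k)V(\psi-\phi)\|\leq C[V]_u\big(2\eta N+C_\eta r(1+\|V\|)\big).
\]
Choose $\eta$, and then $r$, so that the right-hand side is at most $\frac12[V]_u$. Taking the supremum over $k$ and $\psi$, we find $[V]_u\leq2(1+2/r)N$. This proves Claim~B, and hence (iii).

Under (i), Claim~B applies with $r_0=1$ and $N^2=\sup_tM_t(u)$. This completes the proof of the statement on constants.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:tails}]
Let $s=\alpha/2$. For $R\geq1$, set $v^R(x):=1+R^s\min(1,|x|/R)^{s+1}$. Since $v^R(2x)\leq2^{s+1}v^R(x)$, the function $u^R:=2^{s+1}v^R$ is a weight, and $u^R(1)\leq2^{s+2}$.

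Let $a\in\{0,1\}$, and consider a family of measures $\mu$ with bounded total masses. Uniformly over this family,
\[
\sup_{R\geq1}R^{2s+2a}\mu(|x|>R)<\infty\iff\sup_{R\geq1}\int\jb x^{2a}u^R(x)^2\dd\mu<\infty.
\]
The implication from right to left is Markov's inequality. For the other, the integral is at most a constant times
\[
\int\jb x^{2a}\dd\mu+R^{-2}\int_{|x|\leq R}\jb x^{2s+2a+2}\dd\mu+R^{2s}\int_{|x|>R}\jb x^{2a}\dd\mu,
\]
and summing over dyadic shells bounds each term independently of $R$. The two sides of the corollary thus read $\sup_R[V]_{u^R}<\infty$ and $\sup_R\sup_tM_t(u^R)<\infty$. These are equivalent by the last part of Theorem~\ref{thm:main}.
\end{proof}

We now consider the invariant state alone. The first step transfers information from $\pp_t$ to the spectral measure of $K$.

\begin{lemma}\label{lem:plancherel}
Let $w:=u_1$. Assume either that $t\mapsto\ee_t[w(\Delta Q)^2]$ is bounded, or that $u=\jb\cdot^s$ and this function is integrable on an interval $(t_1,t_2)$. Then $V\Omega\in\Dom u(K)$.
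\end{lemma}

\begin{proof}
Let $\zeta$ be a Gaussian in the first case, and a non-zero element of $C_c^\infty(t_1,t_2)$ in the second. Write $\hat\zeta(x)=\int\zeta(t)\e^{-\ii tx}\dd t$. In both cases the numbers
\[
J:=2\pi\int|\zeta(t)|^2\,\ee_t[w(\Delta Q)^2]\dd t,\qquad c_+:=2\int(x^2+\|V\|^2)\,w(x)^2|\hat\zeta(x)|^2\dd x
\]
are finite, and $c_-:=\int w^{-2}|\hat\zeta|^2\dd x$ is positive.

Let $v:=\min(w,\Lambda)$ and $\phi_E:=\hat\zeta(K-E)\Omega=\int\zeta(t)\e^{\ii tE}U_t\Omega\dd t$. Plancherel's theorem gives $\int\|v(L)\phi_E\|^2\dd E\leq J$. For $r>0$, split the spectrum of $L$ into $|x-E|\leq r$ and $|x-E|>r$. This gives
\begin{equation}\label{eq:split}
v(E)^2\|\phi_E\|^2\leq w(r)^2\|v(L)\phi_E\|^2+r^{-2}v(E)^2\|(L-E)\phi_E\|^2.
\end{equation}
Furthermore $\|(L-E)\phi_E\|^2\leq2\|(K-E)\phi_E\|^2+2\|V\|^2\|\phi_E\|^2$. We integrate~\eqref{eq:split} over $E$, using the spectral theorem for $K$ and the bounds $v(x)/w(x-E)\leq v(E)\leq v(x)w(x-E)$. The result is
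\[
c_-\|v(K)\Omega\|^2\leq w(r)^2J+r^{-2}c_+\|v(K)\Omega\|^2.
\]
Take $r^2=2c_+/c_-$ and let $\Lambda\to\infty$. Then $\Omega\in\Dom w(K)$, and the lemma follows from $V\Omega=K\Omega$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:converse}]
Part (c) follows from Lemmas~\ref{lem:plancherel} and~\ref{lem:domains}.

For the other parts, fix $\chi\in C_c^\infty(\rr)$ with $0\leq\chi\leq1$ and $\chi=1$ on $[-1,1]$. Write $x\chi(x)=\int\rho(t)\e^{-\ii tx}\dd t$ with $\rho\in L^1$. For $N\geq1$, decompose $V\Omega=\xi_N+\xi_N'$, where
\[
\xi_N:=\chi(K/N)K\Omega=N\int\rho(t)\,U_{t/N}\Omega\dd t,\qquad\xi_N':=(\one-\chi(K/N))V\Omega.
\]
The hypothesis and Lemma~\ref{lem:plancherel} give, respectively,
\begin{equation}\label{eq:xi}
\|u_1(L)\xi_N\|\leq CN,\qquad\|\xi_N'\|\leq C/u(N).
\end{equation}
Taking $N=2R$, we find that $\|u(L)\one_{\{R<|L|\leq2R\}}V\Omega\|$ is bounded for $R\geq1$. Multiplying by $R^{-\epsilon}$ and summing over dyadic $R$ proves (a).

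For (b), we may assume $s>0$. Let $Y:=\one_{\{|L|>R\}}\one_{\{|K|\leq R/2\}}$. As in the $\sin\Theta$ theorem of Davis and Kahan~\cite{DK}, the relation $L=K-V$ gives
\[
R\|Y\|\leq\|LY\|\leq\tfrac R2\|Y\|+\|V\|,
\]
so $\|Y\|\leq2\|V\|/R$. With~\eqref{eq:xi}, this yields
\[
\|\one_{\{|L|>R\}}V\Omega\|\leq CNR^{-s-1}+CR^{-1}N^{-s}+\|\one_{\{|K|>R/2\}}V\Omega\|.
\]
For $N=R^{s/(s+1)}$, each of the first two terms equals $CR^{-s-1/(s+1)}$. All three terms then belong to $L^2([1,\infty),R^{2s-1}\dd R)$, the last one by Lemma~\ref{lem:plancherel}. So does the left-hand side, which means that $V\Omega\in\Dom|L|^s$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:state}]
If $V\Omega\in\Dom u(L)$, then $[V]_u<\infty$ and Theorem~\ref{thm:main} gives the uniform bound. Conversely, the uniform bound gives $V\Omega\in\Dom u_{-1/8}(L)$ by Theorem~\ref{thm:converse}(a). Hence $[V]_{u_{-1/8}}<\infty$, and part (c) applies.

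Now let $u=\jb\cdot^s$, and assume only integrability on $(t_1,t_2)$. Lemma~\ref{lem:plancherel} gives $V\Omega\in\Dom\jb K^s$. Suppose that $V\Omega\in\Dom\jb L^\sigma$ for some $\sigma\geq0$, and let $\sigma':=\min(s,\sigma+\frac18)$. Then $[V]_{\jb\cdot^\sigma}<\infty$, so Lemma~\ref{lem:domains} gives $V\Omega\in\Dom\jb K^{\sigma'}=\Dom\jb L^{\sigma'}$. Starting from $\sigma=0$, we reach $s$ in finitely many steps.
\end{proof}

\section{Heavy tails in some interacting models}\label{sec:models}

The statements of this section are proved in Section~\ref{sec:modelproofs}. None of them assumes that the coupling is small.

\subsection{Interacting impurity coupled to Fermi reservoirs}

Let $\cO$ be the CAR algebra over $\h=\cc^d\oplus\h_1\oplus\dots\oplus\h_\ell$, where $\h_j=L^2(\rr_+,\mathrm de)$. The dynamics is $\tau^t(a^*(\phi))=a^*(\e^{\ii th_0}\phi)$, with $h_0=h_{\rm S}\oplus\hat e\oplus\dots\oplus\hat e$. Here $h_{\rm S}$ is a Hermitian matrix and $\hat e$ is multiplication by $e$. The state $\omega$ is gauge-invariant and quasi-free, with density
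\[
T=T_{\rm S}\oplus(1+\e^{\beta_1\hat e})^{-1}\oplus\dots\oplus(1+\e^{\beta_\ell\hat e})^{-1},
\]
where $\beta_j>0$ and $0<T_{\rm S}<1$ commutes with $h_{\rm S}$. The perturbation is
\begin{equation}\label{eq:V}
V=W+\sum_{j=1}^\ell\big(a^*(f_j)B_j+B_j^*a(f_j)\big),\qquad f_j\in\h_j.
\end{equation}
The operators $W$ and $B_j$ belong to the CAR algebra over $\cc^d$. We assume that $W$ is even and self-adjoint, and that each $B_j$ is odd and non-zero. This class contains the Anderson impurity model. The fermionic model of~\cite[\S4.1]{BPR} corresponds to $d=\ell=1$, $W=0$ and $B_1=a(1\oplus0)$.

\begin{theorem}\label{thm:imp}
For any weight $u$, the following are equivalent:
\begin{enumerate}[label=(\roman*)]
\item $\sup_{t\in\rr}\ee_t[\Delta Q^2u(\Delta Q)^2]<\infty$;
\item $f_j\in\Dom u(\hat e)$ for $j=1,\dots,\ell$.
\end{enumerate}
For $u=\jb\cdot^s$ with $s\geq0$ real, they are also equivalent to the integrability of $t\mapsto\ee_t[|\Delta Q|^{2s+2}]$ on some interval $(t_1,t_2)$.
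\end{theorem}

For power-law form factors, the tail can be computed.

\begin{theorem}\label{thm:asym}
Suppose that $\lim_{e\to\infty}e^{1+\alpha}|f_j(e)|^2=c_j\in[0,\infty)$ for some $\alpha>0$ and all $j$. Then $\sup_t\pp_t(|\Delta Q|>R)=O(R^{-\alpha-2})$ and, for every $t\neq0$,
\begin{equation}\label{eq:asym}
\lim_{R\to\infty}R^{\alpha+2}\,\pp_t(\Delta Q>R)=\frac1{\alpha+2}\sum_{j=1}^\ell c_j\Big(\omega(B_j^*B_j)+\omega\big(\tau_V^t(B_j^*B_j)\big)\Big).
\end{equation}
\end{theorem}

\begin{remark}
If some $c_j$ is positive, so is the limit. The absolute moments of order at least $\alpha+2$ are then infinite at every non-zero time. In the model of~\cite[\S4.1]{BPR}, the bracket in~\eqref{eq:asym} is the sum of the mean occupations of the impurity at the two measurement times.
\end{remark}

\subsection{Spin bath}\label{sec:spin}

Let $\cO=\bigotimes_{j\geq0}M_2(\cc)$. Let $\tau$ be the product dynamics generated by $\frac12\sum_j\varepsilon_j\sigma_j^z$, with $\varepsilon_0>0$ and $\varepsilon_j=j$ for $j\geq1$. Let $\omega$ be the product Gibbs state at inverse temperature $\beta>0$. The central spin is coupled to the others by
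\[
V=\sigma_0^x\sum_{j\geq1}g_j\sigma_j^x,\qquad g_j\in\rr,\quad\sum_j|g_j|<\infty.
\]

\begin{proposition}\label{prop:spin}
For any weight $u$,
\[
\sup_{t\in\rr}\ee_t[\Delta Q^2u(\Delta Q)^2]<\infty\iff[V]_u<\infty\iff\sum_ju(j)^2g_j^2<\infty.
\]
The hypotheses of~\eqref{eq:old1} and~\eqref{eq:old2} require $\sum_jj^n|g_j|<\infty$ and $\sum_j\e^{\gamma j/2}|g_j|<\infty$ respectively.
\end{proposition}

\begin{remark}
Those hypotheses are therefore not necessary, even at equilibrium. For $g_j=j^{-n-1}$ with $n\geq1$, we have $V\notin\Dom\delta^n$, so~\eqref{eq:old1} reaches no order beyond $2n$. The moment of order $p$ is in fact bounded in time exactly when $p<2n+3$. For $g_j=j^{-1}\e^{-\gamma j/2}$, the hypothesis of~\eqref{eq:old2} fails, and yet $\sup_t\ee_t[\Delta Q^2\e^{\gamma|\Delta Q|}]<\infty$.
\end{remark}

\section{Proofs for the interacting models}\label{sec:modelproofs}

\subsection{Preliminaries}

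\begin{lemma}\label{lem:bands}
Let $X=\lim_N\sum_{|n|\leq N}X_n$ in norm. Suppose that, for some $\kappa$, $\Pi_iX_n\Pi_k=0$ whenever $|i-k-n|>\kappa$. If $m$ is $u$-moderate, then $[X]_m^2\leq C\sum_nm(n)^2\|X_n\|^2$, with $C$ depending only on $\kappa$ and $u(1)$.
\end{lemma}

\begin{proof}
We have $\|m(L-k)X\Pi_k\|^2\leq u(1)^2\sum_im(i-k)^2\|\Pi_iX\Pi_k\|^2$. At most $2\kappa+1$ terms $X_n$ contribute to $\Pi_iX\Pi_k$, and $m(i-k)\leq u(\kappa)m(n)$ for each of them. The Cauchy--Schwarz inequality concludes the proof.
\end{proof}

\subsection{Proofs for the interacting impurity}

We use the Araki--Wyss representation; see~\cite[\S5.2]{BPR}. Here $\cH$ is the antisymmetric Fock space over $\h\oplus\bar\h$, the vector $\Omega$ is the vacuum, and $L=\mathrm d\Gamma(h_0\oplus-\bar h_0)$. With $b^*$ and $b$ the Fock creation and annihilation operators,
\[
a^*(\phi)=b^*\big(\sqrt{1-T}\phi\oplus0\big)+b\big(0\oplus\overline{\sqrt T\phi}\big).
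\]
We call the quanta of $\h$ particles and those of $\bar\h$ holes.

\begin{proof}[Proof of Theorem~\ref{thm:imp}]
Let $m$ be even and moderate. If $\phi\in\h_j$ is supported in $[n,n+1]$, then $a^*(\phi)$ raises the spectral parameter of $L$ by an amount in $[n,n+1]$, and $a(\phi)$ lowers it by such an amount. Both have norm $\|\phi\|$. The operators $W$ and $B_j$ change this parameter by at most $\operatorname{tr}|h_{\rm S}|$. Cutting each $f_j$ into unit intervals, we get from Lemma~\ref{lem:bands}
\begin{equation}\label{eq:Vbound}
[V]_m\leq C\Big(1+\sum_j\|m(\hat e)f_j\|\Big),
\end{equation}
with $C$ independent of the $f_j$.

Conversely, suppose that $V\Omega\in\Dom m(L)$. Project onto the vectors whose only reservoir quantum is one particle in $\h_j$. This projection commutes with $L$ and maps $V\Omega$ to $b^*(\sqrt{1-T}f_j\oplus0)B_j\Omega$. The spectral measure of this vector is the convolution of $(1+\e^{-\beta_je})^{-1}|f_j(e)|^2\dd e$ with the spectral measure of $B_j\Omega$. The latter is non-zero and has finite support. Since $m$ is moderate, it follows that $f_j\in\Dom m(\hat e)$.

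Thus $V\Omega\in\Dom m(L)$ exactly when all the $f_j$ lie in $\Dom m(\hat e)$, and $\omega$ detects $V$. The theorem follows from Corollary~\ref{cor:state}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:asym}]
Let $q_R(x):=(R/x)\one_{\{x>R\}}$. By~\eqref{eq:comm}, $LU_t\Omega=[U_t,V]\Omega$, so
\begin{equation}\label{eq:tailid}
R^2\,\pp_t(\Delta Q>R)=\|q_R(L)[U_t,V]\Omega\|^2.
\end{equation}
Fix $\eta\in(0,1)$, and let $R\geq1/\eta$. Write $f_j=f_j^<+f_j^>$ with $f_j^>:=\one_{\{e>\eta R\}}f_j$. Correspondingly, $V=V^<+V^++V^-$. Here $V^<$ is~\eqref{eq:V} with $f_j^<$ in place of $f_j$, while $V^+:=\sum_ja^*(f_j^>)B_j$ and $V^-:=(V^+)^*$.

\begin{description}
\item[Claim A] $\|\one_{\{|L|>R\}}[U_t,V^<]\Omega\|\leq C\eta^{1/16}R^{-\alpha/2}$, with $C$ independent of $t$, $\eta$ and $R$.
\end{description}

Let $\sigma:=\frac\alpha2+\frac1{16}$. By~\eqref{eq:Vbound}, $[V]_{\jb\cdot^s}<\infty$ for all $s<\alpha/2$, and $[V^<]_{\jb\cdot^\sigma}\leq C(\eta R)^{1/16}$. Since $\sigma-\frac18<\frac\alpha2$, Lemma~\ref{lem:domains} gives
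\[
\|\jb L^\sigma U_tV^<\Omega\|\leq C(\eta R)^{1/16}.
\]
Theorem~\ref{thm:main}, with $u=\jb\cdot^s$ and $s=\max(0,\sigma-\frac38)$, gives $\sup_t\|\jb L^{\sigma+5/8}U_t\Omega\|<\infty$. By~\eqref{eq:S1}, we therefore also have $\|\jb L^\sigma V^<U_t\Omega\|\leq C(\eta R)^{1/16}$. Claim~A follows from Markov's inequality.

Since $\|V^\pm\|=O(R^{-\alpha/2})$ for fixed $\eta$, Claim~A and the identity $LU_t\Omega=[U_t,V]\Omega$ already prove the uniform upper bound in the theorem.

From now on $t\neq0$ and $\eta$ are fixed, and $R\to\infty$.

\begin{description}
\item[Claim B] If $\phi_R\in\h_j$ satisfies $|\phi_R|\leq|f_j^>|$, then for each fixed $\Phi\in\cH$,
\[
a(\phi_R)\Phi=o(R^{-\alpha/2}),\qquad q_R(L)a^*(\phi_R)\Phi=a^*(q_R\phi_R)\Phi+o(R^{-\alpha/2}).
\]
\end{description}

The vectors $R^{\alpha/2}\phi_R$ are bounded. By density, we may therefore assume that $\Phi$ has at most $n$ quanta and has spectral support for $L$ in $[-\Lambda,\Lambda]$. On the support of $\phi_R$, the density $T$ is exponentially small in $R$. We may thus replace $a^*(\phi)$ by $b^*(\phi\oplus0)$, and $a(\phi)$ by $b(\phi\oplus0)$. The first assertion now holds because $R^{\alpha/2}\phi_R\to0$ weakly.

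For the second, the map $\phi\otimes\Phi\mapsto b^*(\phi\oplus0)\Phi$ extends to a bounded operator on the tensor product of $\h_j$ with the space of at most $n$ quanta. It intertwines $\hat e\otimes\one+\one\otimes L$ with $L$. The squared norm of the error is therefore at most a constant times
\[
\sup_{|y|\leq\Lambda}\int|q_R(e+y)-q_R(e)|^2\,|f_j^>(e)|^2\dd e.
\]
The region $|e-R|\leq\Lambda$ contributes $O(R^{-\alpha-1})$. Outside it, $|q_R(e+y)-q_R(e)|\leq\Lambda/R$. This proves Claim~B.

\medskip
The first assertion of Claim~B gives $[U_t,V^-]\Omega=o(R^{-\alpha/2})$. To treat $V^+$, note that $[V,a^*(\phi)]=\jb{f_j,\phi}B_j^*$ for $\phi\in\h_j$. Duhamel's formula then yields
\[
\|U_ta^*(f_j^>)-a^*(\e^{-\ii t\hat e}f_j^>)U_t\|\leq|t|\,\|B_j\|\,\|f_j^>\|^2=O(R^{-\alpha}).
\]
By the second assertion of Claim~B, and since $q_Rf_j^>=q_Rf_j$,
\[
q_R(L)[U_t,V^+]\Omega=\sum_j\Big(a^*(\e^{-\ii t\hat e}q_Rf_j)\,U_tB_j\Omega-a^*(q_Rf_j)\,B_jU_t\Omega\Big)+o(R^{-\alpha/2}).
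\]
We compute the norm from the anticommutation relations:
\[
\jb{a^*(\phi)\Phi,a^*(\phi')\Phi'}=\jb{\phi,\phi'}\jb{\Phi,\Phi'}-\jb{a(\phi')\Phi,a(\phi)\Phi'}.
\]
For the vectors at hand, the last term is $o(R^{-\alpha})$ by Claim~B. Different reservoirs are orthogonal. After the substitution $e=Rx$, we obtain
\[
R^\alpha\|q_R(L)[U_t,V^+]\Omega\|^2=\sum_jc_j\int_1^\infty\big\|\e^{-\ii tRx}U_tB_j\Omega-B_jU_t\Omega\big\|^2\frac{\mathrm dx}{x^{\alpha+3}}+o(1).
\]
Since $t\neq0$, the cross terms tend to $0$ by the Riemann--Lebesgue lemma. The expression therefore converges to the right-hand side $I$ of~\eqref{eq:asym}. With~\eqref{eq:tailid} and Claim~A,
\[
\limsup_{R\to\infty}\Big|\big(R^{\alpha+2}\,\pp_t(\Delta Q>R)\big)^{1/2}-I^{1/2}\Big|\leq C\eta^{1/16}.
\]
Letting $\eta\downarrow0$ completes the proof.
\end{proof}

\subsection{Proof for the spin bath}

\begin{proof}[Proof of Proposition~\ref{prop:spin}]
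Let $m$ be even and moderate. Writing $\sigma_j^x=\sigma_j^++\sigma_j^-$, Lemma~\ref{lem:bands} gives $[V]_m^2\leq C\sum_jm(j)^2g_j^2$. The vectors $\sigma_0^\pm\sigma_j^\pm\Omega$, with independent signs and $j\geq1$, are mutually orthogonal eigenvectors of $L$. The vector $\sigma_0^+\sigma_j^+\Omega$ has eigenvalue $\varepsilon_0+j$ and squared norm at least $\frac14$. Hence
\[
\|m(L)V\Omega\|^2\geq\tfrac14\sum_jm(\varepsilon_0+j)^2g_j^2.
\]
So $\omega$ detects $V$, and Corollary~\ref{cor:state} gives the equivalences.

The unitary $\sigma_0^x$ is entire analytic for $\tau$. The hypotheses of~\eqref{eq:old1} and~\eqref{eq:old2} therefore pass from $V$ to $Z:=\sigma_0^xV$. The normalized partial trace over the spins $j>N$ is a contraction that commutes with $\tau$. It maps $Z$ to $Z_N:=\sum_{j\leq N}g_j\sigma_j^x$. Finally,
\[
\|\delta^n(Z_N)\|=\sum_{j\leq N}j^n|g_j|,\qquad\|\operatorname{Re}\tau^{\ii\gamma/2}(Z_N)\|=\sum_{j\leq N}\cosh(\gamma j/2)|g_j|.
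\]
Under the respective hypotheses, these sums are bounded in $N$.
\end{proof}

\appendix
\section{Two counterexamples}\label{app}

\begin{example}[Regularity of $V\Omega$ is not sufficient]
Let $\cO$ be the unitization of the $c_0$-direct sum of copies of $M_3(\cc)$ indexed by $j\geq1$. In block $j$, take the unperturbed Hamiltonian, the perturbation and the density matrix to be
\[
H_j=\begin{pmatrix}0&0&0\\0&0&0\\0&0&2^j\end{pmatrix},\qquad
V_j=\frac1j\begin{pmatrix}0&1&0\\1&0&1\\0&1&0\end{pmatrix},\qquad
\rho_j=\frac c{j^2}\operatorname{diag}\big(1,\e^{-4^j},\e^{-4^j}\big),
\]
where $c$ normalizes the state. Away from $0$, the spectral measure of $L$ for $V\Omega$ is carried by the points $\pm2^j$, with masses at most $c\,\e^{-4^j}$. So $V\Omega\in\Dom u(L)$ for every weight $u$.

Let $U_{ab}(t)$ be the entries of $\e^{-\ii t(H_j+V_j)}$. The identity $[H_j,U]=[U,V_j]$ shows that $U_{31}$ and $U_{32}$ are $O(2^{-j})$, uniformly in $t$, and that $2^jU_{31}=(U_{32}-U_{21})/j$. Duhamel's formula for the first two components gives $U_{21}=-\ii\sin(t/j)+O(|t|2^{-j})$. Thus, for fixed $t\neq0$, there is $c_t>0$ such that for large $j$,
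\[
\pp_t(\{2^j\})\geq c\,j^{-2}|U_{31}(t)|^2\geq c_t\,j^{-6}\,4^{-j}.
\]
Hence $\ee_t[|\Delta Q|^p]=\infty$ for all $p>2$ and all $t\neq0$. The assumption that $\omega$ detects $V$ cannot be dropped from Corollary~\ref{cor:state}.
\end{example}

\begin{example}[A pure exponential moment can depend on the coupling]
Let $\cO=C(\rr/2\pi\zz)$ with the rotation flow and the normalized Lebesgue measure, so that $L=-\ii\partial_\theta$ and $\Omega=1$. Fix $\gamma>0$, and set $r:=\e^{-\gamma/2}$ and $G(\theta):=2\arg(1-r\e^{\ii\theta})$. Take $V:=\lambda G'$ with $\lambda>0$. Then $K=\e^{-\ii\lambda G}L\e^{\ii\lambda G}$. With $z=\e^{\ii\theta}$,
\[
(U_t\Omega)(z)=\frac{F(\e^{-\ii t}z)}{F(z)},\qquad F(z):=(1-rz)^\lambda(1-r/z)^{-\lambda}.
\]
This function is holomorphic on the annulus $r<|z|<1/r$. By Parseval's identity, $\ee_t[\e^{\gamma|\Delta Q|}]$ is comparable to the supremum of its mean squares over the circles centered at $0$ in this annulus. For $1\leq|z|<1/r$, its modulus is comparable to $|1-r\e^{-\ii t}z|^\lambda\,|1-rz|^{-\lambda}$. For $r<|z|\leq1$, it is comparable to $|1-r/z|^\lambda\,|1-r\e^{\ii t}/z|^{-\lambda}$.

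Consequently, $\sup_t\ee_t[\e^{\gamma|\Delta Q|}]<\infty$ when $\lambda<\frac12$. When $\lambda\geq\frac12$, the expectation is infinite for every $t\notin2\pi\zz$. No condition invariant under scaling of $V$ can therefore characterize the conclusion of~\eqref{eq:old2}, in contrast with Theorem~\ref{thm:main}.
\end{example}

\end{document}
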